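\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lr}{\ell_{\mathcal R}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\hp}{\widehat{\phi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Positive definite reflection functions]{Positive definite reflection functions on arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Coxeter group, of finite or infinite rank, we determine when the exponential of the reflection length is positive definite. We do the same for its refinements with several parameters, and we decide which of the resulting characters are extreme. This extends a theorem of Bożejko, Dołęga, Ejsmont and Gal from the infinite hyperoctahedral group to all Coxeter groups.

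For a finite irreducible group and one parameter, the answer is an interval given by the Coxeter number together with isolated points given by the exponents. For an irreducible group which is not locally finite, every positive definite function in the family is either the regular character or, up to a sign character, comes from a proper quotient.
\end{abstract}

\maketitle

\section{Introduction}

A Coxeter system $(W,S)$ has two natural lengths: the Coxeter length $\ell_S$, and the \emph{reflection length} $\lr$, which is the word length with respect to the set $\mathcal R$ of all conjugates of the generators. For the first one, positive definiteness does not depend on the group. Following the work of Haagerup \cite{Haa} on free groups, Bożejko, Januszkiewicz and Spatzier \cite{BJS} showed that $q^{\ell_S}$ is positive definite on every Coxeter group for all $q\in[-1,1]$.

The \emph{reflection function} $\phi_q(w):=q^{\lr(w)}$ is central, so when it is positive definite it is a character in the sense of Thoma \cite{Tho}. On the infinite symmetric group this happens exactly for $q=0$ and $q^{-1}\in\Z$, and these characters underlie the Fock spaces of Bożejko and Guta \cite{BG}. Bożejko, Dołęga, Ejsmont and Gal introduced a refinement $\phi_{q_+,q_-}$ on the infinite hyperoctahedral group, with one parameter for each class of reflections. Their main theorem \cite[Theorem 1.1]{BDEG} says that it is positive definite precisely when
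\begin{equation}\label{eq:BDEG}
(q_+,q_-)=\Big(\frac{\pm1}{M+N},\frac{M-N}{M+N}\Big)\qquad\text{or}\qquad q_+=0,\ q_-\in[-1,1],
\end{equation}
where $M,N\in\N=\{0,1,\dots\}$ are not both zero, and that it is then an extreme character. They also settled the infinite group of type D.

In this paper we solve the problem for all Coxeter groups. An irreducible Coxeter group falls into one of three classes. It is finite, or it is infinite and locally finite, or it is not locally finite. By the classification of finite Coxeter groups, the second class consists of the limits $A_\infty$, $A_{\pm\infty}$ (the one-sided and two-sided infinite paths), $B_\infty$ and $D_\infty$ of the classical series. The third class contains all the infinite groups of finite rank. For irreducible $W$ we set
\[\Omega(W):=[0,\rho]\cup\{1/e: e\in E\},\]
where $\rho$ and $E$ are given in Table~\ref{tab:one}.

\begin{table}[ht]
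\[
\begin{array}{l|c|l}
W&\rho&E\\\hline
A_n&1/n&1,2,\dots,n-1\\
B_n&1/(2n-1)&1,3,\dots,2n-3\\
D_n\ (n\ge4)&1/(2n-3)&1,3,\dots,2n-5\\
E_6&1/11&1,5,7,8\\
E_7&1/17&1,5,7,11,13\\
E_8&1/29&1,7,11,13,17,19,23\\
F_4&1/11&1,5,7\\
H_3&1/9&1,5\\
H_4&1/29&1,11,19\\
I_2(m)&1/(m-1)&1\\\hline
A_\infty,\ A_{\pm\infty}&0&1,2,3,\dots\\
B_\infty,\ D_\infty&0&1,3,5,\dots\\\hline
\text{not locally finite}&0&1
\end{array}
\]
\caption{The sets $\Omega(W)$.}\label{tab:one}
\end{table}

\begin{theorem}\label{thm:one}
Let $W$ be a nontrivial Coxeter group and let $q\in\C$. The following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\phi_q$ is positive definite on $W$;
\item $\phi_q$ is a character of $W$;
\item $q$ is real and there is a random subgroup $\Gamma\le W$, with conjugation invariant law, such that $\mathbb P(w\in\Gamma)=|q|^{\lr(w)}$ for all $w\in W$;
\item $q$ is real and $|q|\in\Omega(W')$ for every irreducible component $W'$ of $W$.
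\end{enumerate}
\end{theorem}

For finite $W$ the proof gives a form of (iv) which needs no table. A real $q\neq0$ is allowed if and only if, for every irreducible parabolic subgroup $P$, the number $1/|q|$ is an exponent of $P$ or exceeds all the exponents of $P$.

We now turn to several parameters. A \emph{colouring} is a map $\kappa\colon S\to\{1,\dots,k\}$ such that $m_{st}$ is even or infinite whenever $\kappa(s)\ne\kappa(t)$. Let $W_i$ be the subgroup generated by the generators of colour at most $i$, and let $\pi_i\colon W\to W_i$ be the retraction which sends the other generators to $1$. For $\q=(q_1,\dots,q_k)\in\C^k$ the \emph{coloured reflection function} is
\begin{equation}\label{eq:def}
\phi_\q(w):=\prod_{i=1}^k q_i^{\ell_i(w)},\qquad \ell_i(w):=\lr(\pi_i w)-\lr(\pi_{i-1}w),
\end{equation}
with $0^0=1$. For $k=2$ this splitting of $\lr$ was proposed in \cite[Section 2.4]{BDEG}.

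Up to diagram automorphisms, $I_2(2m)$ and $F_4$ have one colouring with two colours, while $B_n$, $3\le n\le\infty$, has two. In the \emph{standard} colouring of $B_n$ the sign change $s_0$ has colour $2$, and in the \emph{opposite} colouring it has colour $1$. The standard colouring gives the function $\phi_{q_+,q_-}$ of \cite{BDEG}. In all the other irreducible locally finite groups the reflections form one class.

Positive definiteness and extremality can both be tested on irreducible components. Hence the next two theorems, applied recursively together with Theorem~\ref{thm:one}, cover every coloured Coxeter system.

\begin{theorem}\label{thm:multi}
Let $W$ be irreducible, with a colouring which uses all the colours $1,\dots,k$, where $k\ge2$. Put $a=|q_2|$ and $b=|q_1|$. Then $\phi_\q$ is positive definite if and only if $\q$ is real and satisfies the relevant condition below.
\begin{enumerate}[label=(\arabic*)]
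\item $W$ not locally finite: either $\q=0$, or $q_k=\pm1$ and $\phi_{(q_1,\dots,q_{k-1})}$ is positive definite on $W_{k-1}$.
\item $W=I_2(2m)$, $m\ge2$: either $(m-1)a+mb\le1$, or $a=1$ and $b\le1$.
\item $W=B_n$, $3\le n\le\infty$, standard colouring: either $b=0$ and $a\le1$, or $b>0$ and both numbers $\frac{1\pm a}{2b}$ belong to $\N\cup[n-1,\infty)$.
\item $W=B_n$, $3\le n\le\infty$, opposite colouring: one of the following holds:
\begin{itemize}
\item $a\le\frac1{2n-3}$ and $(n-1)a+nb\le1$ (for $n=\infty$ this means $a=b=0$);
\item $1/a$ is an odd integer not exceeding $2n-3$, and $b\le a$;
\item $n=3$ and $(a,b)=(\frac12,0)$.
\end{itemize}
\item $W=F_4$: one of the following holds:
\begin{itemize}
\item $a\le\frac15$ and $3a+8b\le1$;
\item $a=\frac15$ and $b\le\frac1{10}$;
\item $\frac17\le a\le\frac15$ and $3a+4b=1$;
\item $a=1$ and $b\le\frac12$;
\item $(a,b)\in\{(0,\frac14),\,(\frac15,\frac15),\,(\frac13,0),\,(1,1)\}$.
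\end{itemize}
\end{enumerate}
\end{theorem}

The classification \eqref{eq:BDEG} is the case $n=\infty$ of (3). In that case positive definiteness implies extremality. This fails in general, already for the opposite colouring of the same group.

\begin{theorem}\label{thm:extreme}
Let $W$ be irreducible, with a colouring which uses all the colours $1,\dots,k$, where $k\ge1$. Suppose that $\phi_\q$ is positive definite.
\begin{enumerate}[label=(\arabic*)]
\item If $W$ is finite, then $\phi_\q$ is extreme if and only if $|q_i|=1$ for all $i$.
\item If $W$ is infinite and locally finite, then $\phi_\q$ is extreme, except when $W=B_\infty$ has the opposite colouring and $|q_1|<|q_2|$.
\item Let $W$ be not locally finite. If $\q=0$, then $\phi_\q$ is extreme if and only if $W$ is not affine. If $q_k=\pm1$, then $\phi_\q$ is extreme if and only if its restriction to $W_{k-1}$ is extreme.
\end{enumerate}
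\end{theorem}

The closest earlier results on finite groups concern the class function $t^{\dim V^w}$, where $V^w$ is the fixed space of $w$. This function is proportional to $\phi_{1/t}$. Orlik and Solomon \cite{OS} expanded it into permutation characters. Its multiplicities, as polynomials in $t$, were studied for Weyl groups by Gyoja, Nishiyama and Shimura \cite{GNS}. Sommers \cite{Som} realized it as a permutation character for very good integers $t$, and Ito and Okada \cite{IO} found all the positive integers $t$ for which it is the trace of a representation. That is a stronger requirement than positive definiteness, even for integers: $t=8$ in type $E_6$ satisfies only the latter. With two parameters, the multiplicity of the trivial character is given by a product formula of Arreche and Williams \cite{AW}.

In Section~\ref{sec:finite} we use the expansion of Orlik and Solomon to show that two characters, tested on parabolic subgroups, detect every failure of positivity for one parameter. The converse rests on the case-by-case results of \cite{OS,Som,IO}. In Section~\ref{sec:two} we treat two parameters by computing all the Fourier coefficients. In Section~\ref{sec:infinite} we handle the infinite groups by averaging over an infinite dihedral subgroup, and we complete the proofs.

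\section{Coxeter groups and central functions}

\subsection{Preliminaries on characters}
A function $\phi$ on a group $G$ is \emph{positive definite} if all the matrices $(\phi(g_j^{-1}g_i))_{i,j}$ are positive semidefinite. This property is preserved by products, by nonnegative linear combinations, by composition with homomorphisms, and by extension by zero from a subgroup. In particular the indicator function $\mathbf 1_H$ of a subgroup is positive definite. If $\phi$ is positive definite and $\phi(1)=1$, then $|\phi|\le1$, the values of $\phi$ on involutions are real, and $\{g:\phi(g)=1\}$ is a subgroup.

A \emph{character} of $G$ is a central positive definite function with $\phi(1)=1$. It is \emph{extreme} in the convex set of characters if and only if the associated von Neumann algebra is a factor. For finite $G$ we keep the term \emph{irreducible character} for the unnormalized trace $\chi$ of an irreducible representation. A central function $\phi$ on a finite group is positive definite if and only if
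\[\hp(\chi):=\frac1{\chi(1)}\sum_{g\in G}\phi(g)\chi(g)\ge0\]
for all irreducible $\chi$. The extreme characters are then the functions $\chi/\chi(1)$.

\subsection{Coloured reflection functions}
We use two known properties of the reflection length. First, $\lr(w)$ is the least number of letters one has to delete from a reduced word for $w$ to obtain the identity \cite{Dye}. Hence $\lr$ restricts to the reflection length of every standard parabolic subgroup. Second, for a finite real reflection group acting on $V$, Carter's lemma \cite[Lemma 2]{Car} gives
\begin{equation}\label{eq:carter}
\lr(w)=\dim V-\dim V^w.
\end{equation}
So in a finite group $\lr$ restricts to the reflection length of every reflection subgroup.

\begin{lemma}\label{lem:basic}
Let $(W,S)$ be a coloured Coxeter system.
\begin{enumerate}[label=(\alph*)]
\item The $\ell_i$ are nonnegative central functions with sum $\lr$. If $r$ is conjugate to a generator of colour $i$, then $\phi_\q(r)=q_i$.
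\item $\phi_\q$ restricts to the coloured reflection function of every standard parabolic subgroup. It is positive definite (an extreme character) if and only if the same holds on each irreducible component.
\item If $\phi_\q$ is positive definite, then $q_i\in[-1,1]$ for every colour $i$ which is used. Changing the sign of $q_i$ affects neither positive definiteness nor extremality.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\pi_i$ sends a reflection of colour $j$ to a reflection if $j\le i$, and to $1$ otherwise. Since $\pi_{i-1}=\pi_{i-1}\pi_i$, this gives (a). The maps $\pi_i$ preserve standard parabolic subgroups, and $\lr$ is additive over components. Thus $\phi_\q$ is the product of its restrictions to the components. A tensor product of tracial von Neumann algebras is a factor if and only if each of them is, and (b) follows. Finally, replacing $q_i$ by $-q_i$ multiplies $\phi_\q$ by the homomorphism $(\sgn\circ\pi_i)(\sgn\circ\pi_{i-1})$. Together with (a) this gives (c).
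\end{proof}

In the proofs we may therefore assume that all the parameters lie in $[0,1]$.

\section{The reflection function on finite Coxeter groups}\label{sec:finite}

In this section $W$ is finite and irreducible, with reflection representation $V$ of dimension $n$. Its Coxeter number is $h$ and its exponents are $e_1\le\dots\le e_n=h-1$. There are $nh/2$ reflecting hyperplanes \cite[Chapter 3]{Hum}.

\subsection{The expansion of Orlik and Solomon}
Let $L$ be the set of intersections of reflecting hyperplanes, including $V$. For $X\in L$ let $W_X$ be the pointwise stabilizer of $X$, and let $p_X(t)$ be the characteristic polynomial of the arrangement induced on $X$. These polynomials are determined by $t^{\dim X}=\sum_{Y\in L,\,Y\subseteq X}p_Y(t)$. Since $V^w\in L$, we obtain the formula of Orlik and Solomon:
\begin{equation}\label{eq:OS}
t^n\phi_{1/t}(w)=t^{\dim V^w}=\sum_{X\in L}p_X(t)\,\mathbf 1_{W_X}(w).
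\end{equation}

We need the following known facts. Part (a) is read off from the explicit lists in \cite{OS}, where the exceptional groups are in Tables III--VIII; for hyperplanes see also \cite{OST}. Part (b) is due to Sommers \cite{Som} for Weyl groups, for which $p_X(t)$ counts the points of $Q/tQ$ with stabilizer $W_X$, $Q$ being the coroot lattice. For $H_3$ and $H_4$ it follows from the same tables; see the proof of \cite[Theorem 1.4]{IO}.

\begin{theorem}[\cite{OS,Som,IO}]\label{thm:OS}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Each $p_X$ is monic and its roots are positive integers. They are $e_1,\dots,e_n$ if $X=V$, and $e_1,\dots,e_{n-1}$ if $X$ is a hyperplane. If $X\ne V$, no root exceeds $e_{n-1}$. In type $A_n$ the roots are $1,\dots,\dim X$.
\item We have $p_X(t)\ge0$ for all $X\in L$ if $t$ is a positive integer which is odd in types $B_n,D_n$; prime to $6$ in types $E_6,E_7,F_4$; prime to $30$ in type $E_8$; or an exponent in types $H_3,H_4$.
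\end{enumerate}
\end{theorem}

\subsection{The positivity criterion}

\begin{lemma}\label{lem:two}
If $t>0$ and $\phi_{1/t}$ is positive definite on $W$, then $t$ is an exponent of $W$ or $t>e_n$.
\end{lemma}

\begin{proof}
We pair \eqref{eq:OS} with the traces of the representations $\det$ and $\det\otimes V$. The two resulting product formulas are known (cf.\ \cite{GNS}), and we include their short derivation. The determinant is nontrivial on $W_X$ unless $X=V$, so
\begin{equation}\label{eq:det}
\sum_w\det(w)\,t^{\dim V^w}=\prod_{i=1}^n(t-e_i).
\end{equation}
Next, $\sum_{w\in W_X}\det(w)\Tr(w)$ equals $|W_X|$ times the dimension of
\[\{v\in V: wv=\det(w)v\text{ for all }w\in W_X\}.\]
A vector in this space is proportional to the root of every reflection in $W_X$. So the dimension is $n$ for $X=V$, it is $1$ for a hyperplane, and it is $0$ otherwise. By Theorem~\ref{thm:OS}(a),
\begin{equation}\label{eq:detV}
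\sum_w\det(w)\Tr(w)\,t^{\dim V^w}=\big(n(t-e_n)+nh\big)\prod_{i<n}(t-e_i)=n(t+1)\prod_{i<n}(t-e_i).
\end{equation}
Both \eqref{eq:det} and \eqref{eq:detV} are nonnegative. If $t$ is not an exponent, then both are positive, and so is their quotient $(t-e_n)/(n(t+1))$.
\end{proof}

\begin{proposition}\label{prop:finite}
For $t>0$ the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\phi_{1/t}$ is positive definite on $W$;
\item for every irreducible parabolic subgroup $P$, the number $t$ is an exponent of $P$ or exceeds all the exponents of $P$;
\item $1/t\in\Omega(W)$;
\item $p_X(t)\ge0$ for all $X\in L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:two} applied to $P$ gives (i)$\Rightarrow$(ii), and \eqref{eq:OS} gives (iv)$\Rightarrow$(i).

Assume (ii). Taking $P=W$, we see that $t\ge h-1$ or $t$ is an exponent. The exponents smaller than $h-1$ which are missing from Table~\ref{tab:one} are the following, and each is excluded by a parabolic subgroup:
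\begin{itemize}
\item $t=n-1$ in $D_n$ with $n\ge5$ odd. The exponents of $D_{n-1}$ are all odd, and the largest is $2n-5>t$.
\item $t=4$ in $E_6$. The exponents of $D_4$ are $1,3,3,5$.
\item $t=9$ in $E_7$. The exponents of $E_6$ are $1,4,5,7,8,11$.
\end{itemize}
This proves (iii).

Assume (iii). Theorem~\ref{thm:OS}(a) gives (iv) when $t\ge e_n$, when $t=e_{n-1}$, and for all integers $t$ in type $A_n$. The case $t=e_{n-1}$ includes $t=8$ in $E_6$ and $t=1$ in $I_2(m)$. All the other entries of Table~\ref{tab:one} are covered by Theorem~\ref{thm:OS}(b).
\end{proof}

\section{Two parameters on finite Coxeter groups}\label{sec:two}

Here we prove Theorem~\ref{thm:multi}(2)--(5) for finite $W$. We write $\phi=\phi_\q$ with $q_1=b$, $q_2=a$ and $a,b\in[0,1]$.

\subsection{Dihedral groups}
In $I_2(2m)$ the function $\phi$ equals $b$ on $m$ reflections and $a$ on the other $m$. It equals $ab$ on the odd powers of $s_1s_2$, and $a^2$ on the nontrivial even powers. For the linear character $s_i\mapsto\epsilon_i=\pm1$ we get
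\[\hp=(1+\epsilon_2a)\big(1+(m-1)\epsilon_2a+m\epsilon_1b\big).\]
An irreducible character of degree two vanishes on reflections. Its sum over the even powers of $s_1s_2$ is zero, and so is its sum over the odd powers. Hence it gives $\hp=1-a^2$. These numbers are all nonnegative exactly under the condition in (2).

\subsection{Type B/C with the standard colouring}
The irreducible characters $\chi_{\lambda,\mu}$ of $B_n$ are indexed by pairs of partitions of total size $n$, with $\chi_{(n),\emptyset}$ trivial. Let $c(\square)$ denote the content of a box, and let $H_\lambda$ be the product of the hook lengths of $\lambda$. As in \cite[Section 3.3]{BDEG}, we specialize the Frobenius formula of \cite{Poi}. For $w$ with $c_+$ positive cycles (fixed points included) and $c_-$ negative cycles it gives the polynomial identity
\[(M+N)^{c_+}(M-N)^{c_-}=\sum_{\lambda,\mu}\frac{\chi_{\lambda,\mu}(w)}{H_\lambda H_\mu}\prod_{\square\in\lambda}(M+c(\square))\prod_{\square\in\mu}(N+c(\square)).\]
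For $M=\frac{1+a}{2b}$ and $N=\frac{1-a}{2b}$ the left side is $b^{-n}\phi(w)$. Since $\chi_{\lambda,\mu}(1)=n!/(H_\lambda H_\mu)$, we obtain
\begin{equation}\label{eq:B}
\hp(\chi_{\lambda,\mu})=\prod_{\square\in\lambda}\big(1+a+2b\,c(\square)\big)\prod_{\square\in\mu}\big(1-a+2b\,c(\square)\big).
\end{equation}
By continuity this also holds for $b=0$, and then it is nonnegative.

Let $b>0$. Using the subgroups $B_j$, $j\le n$, we see that $\phi$ is positive definite if and only if
\[\prod_{\square\in\lambda}(x+c(\square))\ge0\qquad\text{for }x\in\{M,N\}\text{ and all }|\lambda|\le n.\]
This inequality is clear for $x\ge n-1$. It holds for $x\in\N$, because a diagram with a content smaller than $-x$ also has the content $-x$. For any other $x\ge0$ it fails for the column of length $\lfloor x\rfloor+2\le n$. This proves (3) for finite $n$.

\subsection{Type B/C with the opposite colouring}
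Now $\phi=a^{\lr}$ on $D_n$ and $\phi=ba^{\lr-1}$ outside $D_n$. Let $\eta$ be the linear character with kernel $D_n$, so that $\eta\chi_{\lambda,\mu}=\chi_{\mu,\lambda}$. For $a>0$ and $u=b/a$ we have
\begin{equation}\label{eq:mix}
\phi=\frac{1+u}2\,\phi_a+\frac{1-u}2\,\eta\phi_a.
\end{equation}
Let $P_{\lambda,\mu}$ be the right side of \eqref{eq:B} with $b$ replaced by $a$. Then
\begin{equation}\label{eq:opp}
\hp(\chi_{\lambda,\mu})=\frac{1+u}2P_{\lambda,\mu}+\frac{1-u}2P_{\mu,\lambda}
=\frac{P_{\lambda,\mu}+P_{\mu,\lambda}}2+b\,\frac{P_{\lambda,\mu}-P_{\mu,\lambda}}{2a}.
\end{equation}
The last expression is a polynomial, and it is also valid for $a=0$. Put $\Pi_n=\prod_{i=1}^{n-1}(1-(2i-1)a)$. Then $P_{\emptyset,(1^n)}=(1-(2n-1)a)\Pi_n$ and $P_{(1^n),\emptyset}=(1+a)\Pi_n$. So the values of $\hp$ at $\chi_{\emptyset,(1^n)}$ and $\chi_{(1^n),\emptyset}$ are
\begin{equation}\label{eq:col}
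\Pi_n\cdot\big(1-(n-1)a\mp nb\big).
\end{equation}

If $\phi$ is positive definite, then $a\in\Omega(D_n)$ by restriction, where $D_3=A_3$. This leaves three cases.

\emph{Case 1: $1/a=2j-1$ with $1\le j\le n-1$.} On the subgroup $B_j$ the first value in \eqref{eq:col} is $j(a-b)\Pi_j$, and $\Pi_j>0$. So $b\le a$ is necessary. It is sufficient by \eqref{eq:mix}, since $a\in\Omega(B_n)$.

\emph{Case 2: $n=3$ and $a=\frac12$.} The values \eqref{eq:col} are $\pm3b/4$, so $b=0$ is necessary. For $b=0$ the function $\phi$ is the extension by zero of a positive definite function on $D_3$.

\emph{Case 3: $a<\frac1{2n-3}$.} Here $\Pi_n>0$, so $(n-1)a+nb\le1$ is necessary. Assume this inequality, so that both values \eqref{eq:col} are nonnegative. By continuity we may also assume $a>0$. Every $P_{\lambda,\mu}$ with $\mu\ne(1^n)$ is positive, as its factors are at least $1-(2n-3)a$. If $u\le1$, then all the remaining values \eqref{eq:opp} are therefore nonnegative.

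Suppose that $u>1$. Then $a<\frac1{2n-1}$, so all the $P_{\lambda,\mu}$ are positive. The function $R(c)=\frac{1+a+2ac}{1-a+2ac}$ is decreasing and greater than $1$ for $c\ge1-n$. When a diagram is read row by row, its $j$-th box has content at least $1-j$. Hence
\[\frac{P_{\mu,\lambda}}{P_{\lambda,\mu}}=\frac{\prod_{\square\in\mu}R(c(\square))}{\prod_{\square\in\lambda}R(c(\square))}\le\prod_{j=1}^nR(1-j)=\frac{P_{(1^n),\emptyset}}{P_{\emptyset,(1^n)}}.\]
By \eqref{eq:opp}, the ratio $\hp(\chi_{\lambda,\mu})/P_{\lambda,\mu}$ is thus smallest for $(\lambda,\mu)=(\emptyset,(1^n))$, where it is nonnegative. This proves (4) for finite $n$.

\subsection{Fourier coefficients in type \texorpdfstring{$F_4$}{F4}}
Number the generators $s_1,\dots,s_4$ along the diagram. We may assume that $s_1,s_2$ have colour $1$ and correspond to short roots. The kernel $K$ of $\pi=\pi_1\colon W\to\langle s_1,s_2\rangle\cong\mathfrak S_3$ is the group $D_4$ generated by the long reflections. The subgroup $\pi^{-1}\langle s_2\rangle$ is $B_4$, and $\phi$ restricts on it to the function of the opposite colouring.

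Let $\pi'\colon W\to\langle s_3,s_4\rangle\cong\mathfrak S_3$ be the other retraction. Let $\varepsilon$ and $U$ be the pullbacks by $\pi'$ of the sign character and of the irreducible character of degree two. We denote representations and their traces by the same letters. The characters
\[1,\quad V,\quad \Lambda^2V,\quad U,\quad UV\]
restrict on $B_4$ to $\chi_{\lambda,\mu}$ with $(\lambda,\mu)$ equal, respectively, to
\[((4),\emptyset),\quad((3),(1)),\quad((2),(1,1)),\quad((2,2),\emptyset),\quad((2,1),(1)).\]
Since $\lambda\ne\mu$, they remain irreducible on $K$. Adding $\varepsilon$ and $\varepsilon V$, we get seven characters $\theta$ with distinct irreducible restrictions to $K$. By Clifford theory the products $\theta\cdot(\psi\circ\pi)$, with $\psi$ irreducible on $\mathfrak S_3$, are $21$ distinct irreducible characters of $W$.

Let $x_0=1$, $x_1=s_2$, $x_2=s_1s_2$, and put
\[f_j=\frac1{\theta(1)}\sum_{\pi(w)=x_j}\theta(w)\,a^{\lr(w)-j}.\]
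For the three choices of $\psi$, the values of $\hp$ are
\begin{equation}\label{eq:three}
f_0\pm3bf_1+2b^2f_2\qquad\text{and}\qquad f_0-b^2f_2.
\end{equation}
The sum $f_0+bf_1$ is given by \eqref{eq:opp}. To find $f_2$ we need the classes of $W$ which $\pi$ maps to $3$-cycles. In the following table the names, sizes and characteristic polynomials are from \cite[Table 8]{Car}, and $\Phi_d$ is the $d$-th cyclotomic polynomial.
\[
\begin{array}{c|ccccccc}
&\tilde A_2&\tilde A_2+A_1&C_3&C_3+A_1&A_2+\tilde A_2&F_4(a_1)&F_4\\\hline
\text{size}&32&96&96&32&16&16&96\\
\text{polynomial}&\Phi_1^2\Phi_3&\Phi_1\Phi_2\Phi_3&\Phi_1\Phi_2\Phi_6&\Phi_2^2\Phi_6&\Phi_3^2&\Phi_6^2&\Phi_{12}\\
\lr&2&3&3&4&4&4&4\\\hline
V&1&-1&1&-1&-2&2&0\\
\Lambda^2V&0&0&0&0&3&3&-1\\
U&2&0&0&2&-1&-1&-1
\end{array}
\]
With $\gamma=s_1s_2s_3s_4$, these classes are represented by
\[s_1s_2,\quad s_1s_2s_4,\quad -s_1s_2s_4,\quad -s_1s_2,\quad \gamma^4,\quad-\gamma^4,\quad\gamma.\]
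Both $\pi$ and $\pi'$ kill the central element $-1$. This gives the row of $U$ and shows that $\pi$ maps all seven classes to $3$-cycles. Their sizes add up to $384=2|K|$, so the list is complete. Now $2\theta(1)f_2$ is the sum of $\theta(w)a^{\lr(w)-2}$ over these $384$ elements. Taking out a common factor $C$, we find:
\[
\begin{array}{c|c|ccc}
\theta&C&f_0/C&f_1/C&f_2/C\\\hline
1&(1+a)(1+5a)&(1+3a)^2&4(1+3a)&16\\
V&1-a^2&(1+3a)^2&2(1+3a)&4\\
\Lambda^2V&1-a^2&1-5a^2&-4a&0\\
U&1-a^2&1+3a^2&4&16\\
UV&1-a^2&1-3a^2&2&4
\end{array}
\]
Multiplying $\theta$ by $\varepsilon=(-1)^{\ell_2}$ replaces $a$ by $-a$. Thus \eqref{eq:three} gives Table~\ref{tab:F4}.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c}
\theta&C&\hp/C\text{ for }\psi(1)=1&\hp/C\text{ for }\psi(1)=2\\\hline
1&(1+a)(1+5a)&(1+3a\pm4b)(1+3a\pm8b)&(1+3a)^2-16b^2\\
\varepsilon&(1-a)(1-5a)&(1-3a\pm4b)(1-3a\pm8b)&(1-3a)^2-16b^2\\
V&1-a^2&(1+3a\pm2b)(1+3a\pm4b)&(1+3a)^2-4b^2\\
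\varepsilon V&1-a^2&(1-3a\pm2b)(1-3a\pm4b)&(1-3a)^2-4b^2\\
\Lambda^2V&1-a^2&1-5a^2\mp12ab&1-5a^2\\
U&1-a^2&(1\pm4b)(1\pm8b)+3a^2&1+3a^2-16b^2\\
UV&1-a^2&(1\pm2b)(1\pm4b)-3a^2&1-3a^2-4b^2
\end{array}
\]
\caption{Fourier coefficients in type $F_4$. The signs within an entry agree.}\label{tab:F4}
\end{table}

Four characters remain. The characters $\chi_{(3,1),\emptyset}$ and $\chi_{\emptyset,(3,1)}$ of $B_4$ have the same irreducible restriction to $K$. It takes the value $3$ on $\operatorname{diag}(-1,-1,1,1)$ and the value $-1$ on the permutation $(12)(34)$. These two elements are conjugate in $W$, so the inertia group of the restriction is the maximal subgroup $B_4$. Hence the two characters induce to distinct irreducible characters of $W$ of degree $9$. Both take the value $3$ on long reflections, so multiplication by $\varepsilon$ gives two more. We have now found all the irreducible characters, since
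\[6\,(1+1+16+16+36+4+64)+4\cdot81=1152=|W|.\]
By Frobenius reciprocity and \eqref{eq:opp}, the last four values of $\hp$ are
\begin{equation}\label{eq:nine}
(1-a^2)(1+3a)(1+a\pm4b),\qquad(1-a^2)(1-3a)(1-a\pm4b).
\end{equation}

\subsection{Positivity in type \texorpdfstring{$F_4$}{F4}}
If $\phi$ is positive definite, then $a\in\Omega(D_4)=[0,\frac15]\cup\{\frac13,1\}$ by restriction to $K$.

For $a=1$ we have $\phi=\phi_b\circ\pi$. It is positive definite if and only if $b\in\Omega(A_2)=[0,\frac12]\cup\{1\}$.

For $a=\frac13$ the row $\varepsilon$ gives the value $32b^2C$ with $C<0$. So $b=0$ is necessary, and it is sufficient by extension by zero from $K$.

For $a=\frac15$ the row $\varepsilon V$ forces $b\le\frac1{10}$ or $b=\frac15$. The point $(\frac15,\frac15)$ is allowed by Proposition~\ref{prop:finite}.

For $a<\frac15$ the row $\varepsilon$ forces $3a+8b\le1$ or $3a+4b=1$.

All the points which are still undecided satisfy $a\le\frac15$ and $3a+4b\le1$. Under these two inequalities we have $b\le\frac14$ and
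\[1-5a^2-12ab\ge1-3a+4a^2>0,\qquad(1-2b)(1-4b)\ge\tfrac32a\ge3a^2.\]
It follows that the values \eqref{eq:nine} and the values in Table~\ref{tab:F4} are nonnegative, with three possible exceptions. Up to positive factors these are
\begin{align*}
g_1&=(1+3a-4b)(1+3a-8b),\\
g_2&=(1-5a)(1-3a-4b)(1-3a-8b),\\
g_3&=(1-4b)(1-8b)+3a^2.
\end{align*}
If $3a+8b\le1$, or if $a=\frac15$ and $b\le\frac1{10}$, then all three are nonnegative. On the line $3a+4b=1$ we have
\[g_1=6a(9a-1),\qquad g_2=0,\qquad g_3=3a(7a-1).\]
These are all nonnegative if and only if $a=0$ or $a\ge\frac17$. This proves (5).

\section{Infinite Coxeter groups}\label{sec:infinite}

\subsection{Groups which are not locally finite}

\begin{lemma}\label{lem:conj}
Let $r$ be a reflection in an irreducible Coxeter group $W$.
\begin{enumerate}[label=(\alph*)]
\item If a reflection $s$ is not conjugate to $r$, then some conjugate of $r$ does not commute with $s$.
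\item If $W$ is not locally finite, then $rr'$ has infinite order for some conjugate $r'$ of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a large enough irreducible standard parabolic subgroup, we may assume that $S$ is finite, and in (b) that $W$ is infinite. Let $V$ be the geometric representation, which is faithful \cite[Chapter 5]{Hum}, and let $\alpha$ be a root of $r$. The span of $W\alpha$ is invariant and contains a simple root. If it contains the simple root $\alpha_x$ and $m_{xy}\ge3$, then it contains $y\alpha_x-\alpha_x$, which is a nonzero multiple of $\alpha_y$. As the diagram is connected, $W\alpha$ spans $V$.

(a) Let $\beta$ be a root of $s$. Since $\langle\beta,\beta\rangle=1$, some $\alpha'\in W\alpha$ is not orthogonal to $\beta$. By assumption $\alpha'\ne\pm\beta$, so $s\alpha'\ne\pm\alpha'$. Thus $s$ does not commute with the reflection in $\alpha'$.

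(b) The infinite group $W$ acts faithfully on $W\alpha$, so $r$ has infinitely many conjugates. By Selberg's lemma, the finitely generated linear group $W$ has a torsion-free normal subgroup of finite index. Two distinct conjugates of $r$ lie in the same coset of this subgroup, and their product has infinite order. After conjugating, one of them is $r$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $W$ be irreducible and not locally finite, with a colouring which uses all the colours $1,\dots,k$, where $k\ge1$. If $\phi_\q$ is positive definite, then $\q=0$ or $q_k=\pm1$.
\end{proposition}

\begin{proof}
We may assume that $\q\in[0,1]^k$ and that its largest coordinate $q_i$ is positive. Take a reflection $r$ of colour $i$, choose $r'$ as in Lemma~\ref{lem:conj}(b), and put $x=rr'$. Each element $x^{-l}rx^j$ is conjugate to $r$ or to $r'$, so $\phi_\q$ takes the value $q_i$ on it. For $j\ne0$ the element $x^j$ is even and nontrivial, so $\lr(x^j)\ge2$ and $\phi_\q(x^j)\le q_i^2$. We apply positive definiteness with coefficients $1$ at $x,\dots,x^m$ and $-1$ at $rx,\dots,rx^m$:
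\[0\le2\sum_{j,l=1}^m\big(\phi_\q(x^{j-l})-\phi_\q(x^{-l}rx^j)\big)\le2\big(m+m^2q_i^2-m^2q_i\big).\]
Letting $m\to\infty$ gives $q_i\le q_i^2$, so $q_i=1$.

If $i=k$ we are done. Otherwise, by Lemma~\ref{lem:conj}(a), there are noncommuting reflections $r$ and $s$ of colours $i$ and $k$. Put $w=r\cdot srs$. Since $\phi_\q(r)=\phi_\q(srs)=1$, we have $\phi_\q(w)=1$. On the other hand $\lr(w)=2$ and $\pi_{k-1}(w)=\pi_{k-1}(r)^2=1$, so $\phi_\q(w)=q_k^2$. Hence $q_k=1$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Conditions (i) and (ii) are equivalent because $\phi_q$ is central and $\phi_q(1)=1$. Under (iii) the function $\phi_{|q|}=\mathbb E\,\mathbf 1_\Gamma$ is positive definite, which gives (i).

By Lemma~\ref{lem:basic} it is enough to prove (i)$\Rightarrow$(iv) for irreducible $W$. For finite $W$ it follows from Proposition~\ref{prop:finite}, and for $W$ not locally finite from Proposition~\ref{prop:rigid}. In the remaining case $W$ is the increasing union of standard parabolic subgroups $W^{(n)}$ of type $A_n$, $B_n$ or $D_n$, and $\Omega(W)=\bigcap_n\Omega(W^{(n)})$. So Proposition~\ref{prop:finite} applies again.

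For (iv)$\Rightarrow$(iii) we may also assume that $W$ is irreducible, since we can take the restricted product of independent random subgroups of the components. For $q=0$ take $\Gamma=\{1\}$, and for $|q|=1$ take $\Gamma=W$. Otherwise $W$ is locally finite, and we put $t=1/|q|$. If $W$ is finite of rank $n$, take $\Gamma=W_X$ with probability $t^{-n}p_X(t)$. By Proposition~\ref{prop:finite} and \eqref{eq:OS}, this is an invariant probability law with the required property. If $W=\bigcup_nW^{(n)}$, take a weak limit point of these laws on the compact space of subgroups of $W$. The events $w\in\Gamma$ are open and closed, and each element of $W$ lies in almost all $W^{(n)}$. Hence both properties pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The finite groups were treated in Section~\ref{sec:two}. The conditions for $B_\infty$ are the intersections over $n$ of the conditions for $B_n$. Part (1) follows from Proposition~\ref{prop:rigid} and Lemma~\ref{lem:basic}, because $\phi_\q=\mathbf 1_{\{1\}}$ for $\q=0$ and
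\begin{equation}\label{eq:quot}
\phi_{(q_1,\dots,q_{k-1},1)}=\phi_{(q_1,\dots,q_{k-1})}\circ\pi_{k-1}.\qedhere
\end{equation}
\end{proof}

\subsection{Extreme characters}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
We may assume that $\q\in[0,1]^k$.

(1) The function $\phi_\q$ is nonnegative, so the trivial character occurs in it with a positive coefficient. Hence it is extreme if and only if it is identically $1$.

(2) In types $A_\infty$ and $A_{\pm\infty}$ the group is the infinite symmetric group, and its reflections are the transpositions. The function $\phi_{1/N}$ is the extreme character with Thoma parameters $\alpha_1=\dots=\alpha_N=1/N$, and $\phi_0$ is the one with all parameters zero \cite{Tho}. Type $D_\infty$ is \cite[Theorem A.1]{BDEG}. Type $B_\infty$ with one colour or with the standard colouring is \cite[Theorem 1.1]{BDEG}. For the opposite colouring we have $q_1\le q_2$ by Theorem~\ref{thm:multi}, and equality gives the function with one colour. If $q_1<q_2$, then \eqref{eq:mix} is a proper convex combination of two distinct characters.

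(3) Let $q_k=1$. Every character in a proper convex decomposition of $\phi_\q$ equals $1$ on $\ker\pi_{k-1}$, so it factors through $\pi_{k-1}$. The claim follows from \eqref{eq:quot}.

For $\q=0$ we have the regular character. It is extreme if and only if all the nontrivial conjugacy classes are infinite. This fails for the translations of an affine group. By a theorem of Qi \cite{Qi}, it holds in every irreducible, infinite, non-affine Coxeter group of finite rank. Suppose that $W$ has infinite rank. Then each element lies in an irreducible standard parabolic subgroup of finite rank which properly contains an infinite standard parabolic subgroup. Such a group is neither finite nor affine, so Qi's theorem applies to it.
\end{proof}

\subsection{Concluding remarks}
By Theorem~\ref{thm:one}, $\phi_q$ is positive definite for all small real $q$ if and only if the components of $W$ are finite with bounded Coxeter numbers. It is positive definite on the whole of $[-1,1]$ only when $W$ is abelian. So the theorem of \cite{BJS} has no analogue for the reflection length on any nonabelian Coxeter group.

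The question closing \cite[Section 2.4]{BDEG} asks whether, for two colours, $\ell_1(w)$ is the least number of reflections of colour $1$ in a minimal reflection factorization of $w$. The answer is negative. Consider the affine group $\tilde C_2$, with mirrors $x\in\Z$, $y\in\Z$ and $x\pm y\in2\Z$, and give colour $1$ to the diagonal mirrors. The translation $w$ by $(2,2)$ is the product of the reflections in $x+y=0$ and $x+y=2$. Since $W_1$ has order two, $\ell_1(w)=0$. But in any factorization of $w$ into two reflections both mirrors are orthogonal to $(1,1)$, so both have colour $1$. Our theorems refer to the definition \eqref{eq:def} by retractions.

We have not treated the wreath products and complex reflection groups mentioned at the end of \cite{BDEG}.

\begin{thebibliography}{BDEG23}

\bibitem[AW20]{AW} C.~E. Arreche and N.~F. Williams, \emph{Normal reflection subgroups of complex reflection groups}, arXiv:2007.09778.

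\bibitem[BDEG23]{BDEG} M.~Bożejko, M.~Dołęga, W.~Ejsmont and Ś.~R. Gal, \emph{Reflection length with two parameters in the asymptotic representation theory of type B/C and applications}, J. Funct. Anal. \textbf{284} (2023); arXiv:2104.14530.

\bibitem[BG02]{BG} M.~Bożejko and M.~Guta, \emph{Functors of white noise associated to characters of the infinite symmetric group}, Comm. Math. Phys. \textbf{229} (2002), 209--227.

\bibitem[BJS88]{BJS} M.~Bożejko, T.~Januszkiewicz and R.~J. Spatzier, \emph{Infinite Coxeter groups do not have Kazhdan's property}, J. Operator Theory \textbf{19} (1988), 63--67.

\bibitem[Car72]{Car} R.~W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem[Dye01]{Dye} M.~J. Dyer, \emph{On minimal lengths of expressions of Coxeter group elements as products of reflections}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2591--2595.

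\bibitem[GNS99]{GNS} A.~Gyoja, K.~Nishiyama and H.~Shimura, \emph{Invariants for representations of Weyl groups and two-sided cells}, J. Math. Soc. Japan \textbf{51} (1999), 1--34.

\bibitem[Haa79]{Haa} U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[Hum90]{Hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[IO15]{IO} Y.~Ito and S.~Okada, \emph{On the existence of generalized parking spaces for complex reflection groups}, arXiv:1508.06846.

\bibitem[OS83]{OS} P.~Orlik and L.~Solomon, \emph{Coxeter arrangements}, Singularities, Part 2, Proc. Sympos. Pure Math., vol.~40, Amer. Math. Soc., 1983, pp.~269--291.

\bibitem[OST87]{OST} P.~Orlik, L.~Solomon and H.~Terao, \emph{On Coxeter arrangements and the Coxeter number}, Complex analytic singularities, Adv. Stud. Pure Math., vol.~8, 1987, pp.~461--477.

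\bibitem[Poi98]{Poi} S.~Poirier, \emph{Cycle type and descent set in wreath products}, Discrete Math. \textbf{180} (1998), 315--343.

\bibitem[Qi07]{Qi} D.~Qi, \emph{On irreducible, infinite, nonaffine Coxeter groups}, Fund. Math. \textbf{193} (2007), 79--93; arXiv:math/0603670.

\bibitem[Som97]{Som} E.~Sommers, \emph{A family of affine Weyl group representations}, Transform. Groups \textbf{2} (1997), 375--390.

\bibitem[Tho64]{Tho} E.~Thoma, \emph{Die unzerlegbaren, positiv-definiten Klassenfunktionen der abzählbar unendlichen, symmetrischen Gruppe}, Math. Z. \textbf{85} (1964), 40--61.

\end{thebibliography}

\end{document}
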